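\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gcc}{G^{\mathrm{cc}}}
\newcommand{\Glin}{G^{\mathrm{lin}}}
\allowdisplaybreaks

\begin{document}
\title{The Coding Gain of Random Caching at Finite File Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server holding $N$ files broadcasts to $K$ users. Each file has $F$ packets, and each user has cached a fraction $p=M/N\le 1/2$ of each file, at random and independently. Shanmugam, Ji, Tulino, Llorca and Dimakis bounded the file size that clique cover delivery needs for a given coding gain. Their upper and lower bounds differ in the exponent.

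We close this gap. Let $t=Kp$, and let $g^*$ be the largest integer $g\le t$ with $\binom Kg\le KF\binom tg$. The best clique cover has gain $(1+o(1))g^*$ whenever $g^*\to\infty$. For a fixed gain $g$ and $t\to\infty$, the threshold is $F=(N/M)^g/K$. We also bound all vector linear delivery schemes in characteristic zero. They need $F=(N/M)^{\Omega(t)}$ to reach a constant fraction of the infinite-length gain, and $F\ge\binom{K}{\lfloor t\rfloor}^{1-o(1)}$ to reach almost all of it. Clique covers attain both bounds.
\end{abstract}

\section{Introduction}

Caches at user devices can reduce the load on a broadcast link even when they do not hold what their owners request. If each of $g$ users wants a packet that the other $g-1$ have stored, then one XOR serves all of them. Coded caching creates such opportunities on purpose. Files are split into $F$ packets and stored before the requests are known. The server then solves the index coding problem defined by the caches and the requests.

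The simplest placement is random. Each of $K$ users independently stores a fraction $p=M/N$ of each of the $N$ files. Uncoded delivery then costs $K(1-p)$ file transmissions, and the factor by which coding reduces this cost is called the \emph{gain}. As $F\to\infty$, the gain approaches roughly $t=Kp$. This paper studies the gain as a function of $F$.

\subsection{Related Work}

Maddah-Ali and Niesen introduced coded caching in \cite{mn1}, with a coordinated scheme that uses $\binom Kt$ packets. In \cite{mn2} they showed that random placement has gain $t/(1-(1-p)^K)$ as $F\to\infty$.

The closest work is that of Shanmugam, Ji, Tulino, Llorca and Dimakis \cite{src}. For independent symmetric placement and any clique cover delivery, they proved that
\begin{equation}\label{eq:oldlow}
\text{a gain of }\tfrac43 g\quad\text{requires}\quad F\ge \frac{g}{2et}\,p^{-(g-2)} .
\end{equation}
For a restricted range of parameters they also achieved
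\begin{equation}\label{eq:oldup}
\text{a gain of about }\tfrac34(g+1)\quad\text{with}\quad F=O\big(g^2(3e)^g\,p^{-(g+1)}\log^{g+2}(1/p)\big).
\end{equation}
For a gain $G$, the exponent of $1/p$ was thus left between about $3G/4$ and $4G/3$. They also raised the question of whether interference alignment can reduce the file size.

Later work gave better delivery heuristics \cite{wan}, an approximation algorithm for the optimal clique cover \cite{asghari}, and an analysis of greedy delivery without file splitting \cite{saberali}. The decentralized schemes of \cite{jin,chen} reduce $F$ by letting each user imitate a user of a coordinated scheme. Their placements are correlated across files, so they fall outside the model of (\ref{eq:oldlow}). The finite-length converses of \cite{szg,cheng} concern coordinated placement with one-shot delivery. To our knowledge, the gap between (\ref{eq:oldlow}) and (\ref{eq:oldup}) has remained open, and no exponential lower bound on $F$ was known for general linear delivery.

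When $F=1$, the side information graph is a random digraph. For fixed $p$, its clique cover number follows from Bollob\'as's theorem on the chromatic number \cite{bollobas}. Its optimal scalar linear code length is known up to a constant factor \cite{grw,alon}. These results do not cover large $F$, where the $F$ packets wanted by a user all come with the same side information.

\subsection{Our Contribution}

For integers $0\le g\le t$, define
\begin{equation}\label{eq:gstar}
\Psi(g)=\frac{\binom Kg}{\binom tg}=\prod_{j=0}^{g-1}\frac{K-j}{t-j},
\qquad g^*=\max\{g\le t:\ \Psi(g)\le KF\}.
\end{equation}
The following results hold for both placement algorithms studied in \cite{src}.
\begin{enumerate}
\item The optimal clique cover gain is $(1+o(1))g^*$ whenever $g^*\to\infty$. For fixed $g$ and $t\to\infty$, gain $g$ appears at $F\asymp p^{-g}/K$. This is the main result, Theorem \ref{thm:main}.
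\item A polynomial time scheme achieves a fixed gain $g$, up to any fixed relative error, with $F=O(p^{-(g-1)})$ when $t$ is large (Theorem \ref{thm:sparse}).
\item Every vector linear delivery scheme in characteristic zero needs $F=p^{-\Omega(t)}$ for an order optimal rate. The exponent we obtain equals that of clique covers when $p\to0$, and also when the gain is $(1-o(1))t$ (Theorem \ref{thm:lin} and Corollary \ref{cor:lin}).
\item Over any fixed finite field, scalar linear schemes that decode each packet from boundedly many transmissions have gain $O(1+\log(KF)/\log(1/p))$ (Theorem \ref{thm:local}).
\end{enumerate}

Section \ref{sec:def} gives the definitions, and Section \ref{sec:conc} proves three concentration lemmas. Section \ref{sec:req} contains the lower bounds on the file size. Section \ref{sec:ach} gives two delivery schemes and proves the main result. Section \ref{sec:end} states what remains open.

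\section{Definitions}\label{sec:def}

Throughout, $N\ge K\ge2$, $0<p=M/N\le1/2$ and $t=Kp$. In asymptotic statements all of $K$, $p$ and $F$ may vary. The \emph{block} $C_{j,n}\subseteq[1:F]$ is the set of packets of file $n$ stored by user $j$. The \emph{cache vector} of a packet is the indicator $x\in\{0,1\}^K$ of the users storing it.

\begin{definition}
A random placement is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(P1)] The blocks $C_{j,n}$ are mutually independent.
\item[(P2)] $\Pr(f\in C_{j,n})=p$ for all $f,j,n$.
\item[(P3)] $\Pr(f,f'\in C_{j,n})\le p^2$ for all $f\ne f'$ and all $j,n$.
\end{itemize}
\end{definition}

Properties (P1) and (P2) describe the independent symmetric placements of \cite{src}. The following three \emph{standard placements} are regular. In the placement of \cite{mn2}, each block is a uniform $pF$-subset. In the placement introduced in \cite{src}, where we take $1/p$ to be an integer, each block contains one uniform packet from every group of $1/p$ packets. In the Bernoulli placement, packets are stored independently, and the memory constraint holds on average.

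\begin{definition}
Fix demands $\mathbf d=(d_1,\dots,d_K)$. A pair $v=(k,f)$ stands for packet $f$ of file $d_k$, and $k(v)=k$ is its \emph{owner}. It is a \emph{node} if $f\notin C_{k,d_k}$. We write $S_v$ for the set of users storing it. A \emph{clique} is a set of nodes such that $k(u)\in S_v$ for all distinct members $u,v$. A \emph{clique cover scheme} covers the nodes by cliques and sends the sum of the packets in each clique.
\end{definition}

When several users request the same file, we also allow that file to be broadcast once, uncoded, to all of them. This makes no difference for distinct demands.

\begin{definition}
In a \emph{linear scheme} over a field $\mathbb F$, each packet is a vector in $\mathbb F^D$, for an arbitrary $D\ge1$. The server sends $r$ linear combinations of the symbols, from which every user must recover its file using its cache. The scheme is \emph{scalar} if $D=1$.
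\end{definition}

The \emph{rate} $R$ is the length of the broadcast in files, so $R=r/(DF)$ for a linear scheme. The \emph{gain} of a class of schemes is
\[
G=\frac{K(1-p)}{\max_{\mathbf d}\E R},
\]
where $R$ is the infimum rate in the class for the given caches and demands. We write $\Gcc$ for clique covers and $\Glin$ for linear schemes in characteristic zero. Thus $\Glin\ge\Gcc$. Decodability is a rank condition, and a finitely generated field of characteristic zero embeds in $\mathbb C$. We may therefore take $\mathbb F=\mathbb C$ when bounding $\Glin$. This class includes every scheme with integer coefficients that works modulo all large primes.

Finally, let $B\sim\mathrm{Bi}(K-1,p)$, which is the law of $|S_v|$ given that $v$ is a node. Let
\[
\pi(b,s)=\binom bs\Big/\binom{K-1}{s}
\]
be the probability that a uniform $b$-subset of $K-1$ users contains a given $s$-subset.

\section{Concentration Results}\label{sec:conc}

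The placement is regular throughout this section.

\subsection{Counting Packets}

\begin{lemma}\label{lem:var}
Let $x^1,\dots,x^F$ be the cache vectors of the packets of one file, and let $\phi:\{0,1\}^K\to[0,1]$. Given the caches, select each packet $f$ independently with probability $\phi(x^f)$. The number $X$ of selected packets satisfies $\Var X\le2\E X$.
\end{lemma}

\begin{proof}
Let $c_j(f,f')$ be the correlation coefficient of $x^f_j$ and $x^{f'}_j$. It equals $1$ for $f=f'$ and is nonpositive otherwise. Since $\sum_{f,f'}c_j(f,f')\ge0$, we have $\sum_{f,f'}|c_j(f,f')|\le2F$.

Expand $\phi$ in the orthonormal basis $\prod_{j\in J}(x_j-p)/\sqrt{p(1-p)}$, $J\subseteq[1:K]$, with coefficients $\hat\phi(J)$. By (P1) and $|c_j|\le1$,
\[
\Var\sum_f\phi(x^f)=\sum_{J\neq\emptyset}\hat\phi(J)^2\sum_{f,f'}\prod_{j\in J}c_j(f,f')\le2F\,\E\phi^2 .
\]
Hence $\Var X\le2F\,\E\phi^2+F\,\E[\phi(1-\phi)]\le2F\,\E\phi=2\E X$.
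\end{proof}

\subsection{Counting Disjoint Cliques}

Suppose the demands are distinct. Fix sets $T_1,\dots,T_g$, each consisting of $m$ pairs $(k,f)$, such that no user owns pairs in two of the sets. Call a tuple in $T_1\times\dots\times T_g$ \emph{good} if each entry is stored by the owners of all the other entries. The nodes in a good tuple form a clique. Let $\nu$ be the largest number of pairwise disjoint good tuples.

\begin{lemma}\label{lem:round}
If $g\ge2$, $m\ge3g\max\{p^{-g},F/p\}$ and $1\le h\le m/(2g)$, then
\[
\E(h-\nu)_+\le\sqrt{2h}+gh^2/m .
\]
\end{lemma}

\begin{proof}
A tuple imposes $g(g-1)$ requirements on distinct blocks, so it is good with probability $P=p^{g(g-1)}$. By (P1) and (P3), two disjoint tuples are both good with probability at most $P^2$.

Suppose two tuples agree in $i+1$ positions, and have the same owner but different packets in $l$ other positions. They share exactly $(i+1)(i+l)$ requirements. This number is at most $ig+l$, because $i+l+1\le g$. By (P1) and (P3), both tuples are good with probability at most $P^2p^{-ig-l}$.

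Fix the first tuple and one position of agreement, and sum this bound over the second tuple. Each remaining position offers one equal entry, at most $F$ entries with the same owner, and at most $m$ others. The sum is therefore at most
\begin{equation}\label{eq:pairs}
P^2\left(p^{-g}+F/p+m\right)^{g-1}\le e^{2/3}P^2m^{g-1}\le2P^2m^{g-1}.
\end{equation}

Mark each tuple independently with probability $h/(m^gP)$. This is at most $1$, since $m^{g-1}P\ge1$. Let $Y$ count the marked good tuples, and let $Z$ count the unordered intersecting pairs among them. Then $\E Y=h$, and (\ref{eq:pairs}) gives $\E Z\le gh^2/m$. Also $\E[Y(Y-1)]\le h^2+2\E Z$, so $\Var Y\le2h$. The claim follows from $\nu\ge Y-Z$.
\end{proof}

\subsection{Overlap of Two Cache Vectors}

For $0\le\rho\le1$, let $Q$ be the law of a pair of Bernoulli$(p)$ variables with correlation coefficient $\rho$. Let $I(\rho)$ be their mutual information, in nats. Since $Q$ is affine in $\rho$ and has fixed marginals, $I$ is convex. It is continuous, with $I(0)=0$ and $I(1)=H(p)$, where $H$ is the binary entropy. Call a packet \emph{typical} if its cache vector satisfies $|\sum_jx_j-t|\le t^{2/3}$.

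\begin{lemma}\label{lem:overlap}
Let $x,y$ be the cache vectors of two distinct packets, and let $0\le\rho<1$. The probability that both packets are typical and $\langle x-p\one,y-p\one\rangle\ge\rho t(1-p)$ is at most
\[
\exp\Big(-KI(\rho)\Big(1-\frac{2t^{-1/3}}{1-\rho}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $P$ be the Bernoulli$(p)$ law. For $a,b\in\{0,1\}$ write
\[
\psi(a,b)=\ln\frac{Q(a,b)}{P(a)P(b)}=\ln\Big(1+\rho\frac{(a-p)(b-p)}{p(1-p)}\Big)
=c_0+c_1(a+b-2p)+c_2(a-p)(b-p).
\]
The pairs $(x_j,y_j)$ are independent over $j$, and each has nonpositive correlation. Hence $\E\exp\sum_j\psi(x_j,y_j)\le1$.

We have $c_2=\psi(1,1)+\psi(0,0)-2\psi(0,1)\ge0$. Averaging $\psi$ under $Q$ gives $I(\rho)=c_0+c_2\rho p(1-p)$. Let $Q_a=Q(\cdot\mid a)$. Averaging $\psi(1,b)-\psi(0,b)$ over $b\sim P$ gives $c_1=\mathrm{KL}(P\|Q_0)-\mathrm{KL}(P\|Q_1)$. Therefore
\[
|c_1|\le\max_a\mathrm{KL}(P\|Q_a)\overset{(a)}\le\frac{\max_a\mathrm{KL}(Q_a\|P)}{1-\rho}\overset{(b)}\le\frac{I(\rho)}{p(1-\rho)} .
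\]
For (a), note that $Q_a/P\ge1-\rho$. For $u\ge1-\rho$ we have $u-1-\ln u\le(u\ln u-u+1)/(1-\rho)$, by comparing second derivatives. For (b), use $I(\rho)=\sum_aP(a)\mathrm{KL}(Q_a\|P)$ and $p\le1/2$.

On the event in the statement, $\sum_j\psi(x_j,y_j)\ge KI(\rho)-2|c_1|t^{2/3}$. Markov's inequality completes the proof.
\end{proof}

\section{File Size Requirements}\label{sec:req}

The demands are distinct throughout this section.

\subsection{Requirements for any Clique Cover Delivery Scheme}

The proof of (\ref{eq:oldlow}) asks whether a single large clique exists. We refine that first moment argument in two ways. We count the nodes that large cliques can cover, and we first discard the packets stored in unusually many caches.

\begin{theorem}\label{thm:cc}
Assume (P1) and (P2). Then $\Gcc\le t+1$. Moreover, let $1\le g\le b\le K-1$ be integers and put $\pi=\min\{p^g,\pi(b,g)\}$. Every clique cover scheme satisfies
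\[
\E R\ge\frac{K(1-p)}{g}\Big[1-\Pr(B>b)-\Big(\frac{etF\pi}{g}\Big)^g\Big].
\]
\end{theorem}

\begin{proof}
A clique containing $v$ has at most $|S_v|+1$ members. A cover therefore has at least $\sum_v1/(|S_v|+1)$ cliques, and Jensen's inequality gives $\Gcc\le t+1$.

Call a node \emph{light} if $|S_v|\le b$. A given pair $(k,f)$ is a light node stored by $g$ given other users with probability at most $(1-p)\pi$. These events are independent for different owners. So the expected number of nodes lying in a clique of $g+1$ light nodes is at most
\[
(g+1)\binom K{g+1}\big(F(1-p)\pi\big)^{g+1}
\le KF(1-p)\binom{K-1}{g}p^g(F\pi)^g
\le KF(1-p)\Big(\frac{etF\pi}{g}\Big)^g .
\]
Delete these nodes and all nodes that are not light. Each clique covers at most $g$ of the remaining nodes, which gives the bound.
\end{proof}

\textbf{Note:} Taking $b=K-1$ shows that a gain of $\frac43g$, with $g\ge2$, requires $F\ge\frac{g}{2et}p^{-g}$. This already improves (\ref{eq:oldlow}) by a factor $(N/M)^2$.

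\subsection{Requirements for any Linear Delivery Scheme in Characteristic Zero}

We pass to the densest part of a linear code and choose coordinates in which all packets carry equal weight. In these coordinates, a large gain forces two packets to have strongly overlapping cache vectors. Lemma \ref{lem:overlap} shows that this is rare when $F$ is small.

The choice of coordinates is known. It is Forster's transform \cite{forster}, in the block form that appears in the theory of Brascamp--Lieb inequalities \cite{bcct}. We include a proof.

\begin{lemma}\label{lem:scale}
Let $T=\bigoplus_vT_v$ be a complex vector space of dimension $n$. Let $A:T\to\mathbb C^r$ be linear and onto, with $r\ge1$, and put $\gamma=n/r$. Suppose that $\dim A(T')>\dim T'/\gamma$ for every subspace $T'=\bigoplus_vT'_v$, $T'_v\subseteq T_v$, other than $0$ and $T$. Then $T$ has an inner product in which the $T_v$ are mutually orthogonal and the orthogonal projection $\Pi$ onto $(\ker A)^\perp$ has diagonal blocks $\Pi_{vv}=\gamma^{-1}\mathrm{Id}$.
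\end{lemma}

\begin{proof}
Start with any inner product that makes the $T_v$ orthogonal. For block diagonal Hermitian $X$, put
\[
\Phi(X)=\ln\det(Ae^XA^*)-\gamma^{-1}\tr X .
\]
Adding a multiple of the identity to $X$ does not change $\Phi$. We show that $\Phi$ attains its minimum on the traceless matrices.

Let $X\ne0$ be traceless. Choose an orthonormal eigenbasis with each vector in some $T_v$, ordered so that the eigenvalues satisfy $x_1\ge\dots\ge x_n$. In this basis the Cauchy--Binet formula gives
\[
\det(Ae^{sX}A^*)=\sum_{|J|=r}|\det A_J|^2\exp\Big(s\sum_{i\in J}x_i\Big).
\]
So $s\mapsto\Phi(sX)$ is convex. Let $r_j$ be the rank of the first $j$ columns of $A$. By hypothesis, $r_j>j/\gamma$ for $1\le j<n$. The column basis $J$ chosen greedily from the left therefore satisfies
\[
\sum_{i\in J}x_i=\sum_{j<n}(x_j-x_{j+1})r_j+x_nr>\gamma^{-1}\tr X=0 .
\]
Hence $\Phi(sX)\to\infty$ as $s\to\infty$.

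For each traceless $X$ of norm one, choose $s_X>0$ with $\Phi(s_XX)>\Phi(0)$. By continuity and convexity, $\Phi(sX')>\Phi(0)$ for all $X'$ near $X$ and all $s\ge s_X$. By compactness of the sphere, $\Phi>\Phi(0)$ outside a ball. So a minimizer $X_0$ exists.

Change coordinates within the blocks by replacing $A$ with $Ae^{X_0/2}$. Now $\ln\det(AWA^*)-\gamma^{-1}\ln\det W$ is minimized at $W=\mathrm{Id}$ among block diagonal positive definite $W$. Its derivative there vanishes. With $\Pi=A^*(AA^*)^{-1}A$, this says that $\tr(\Pi X)=\gamma^{-1}\tr X$ for every block diagonal Hermitian $X$.
\end{proof}

The next lemma is deterministic. Its first step, passing to a densest part, also appears in \cite{grw}. Its use of pairwise correlations is in the spirit of the Johnson bound and of an argument of K\"onig and Terhal \cite{kt}.

\begin{lemma}\label{lem:spectral}
Let $V$ be a set of nodes and let $0\le a<1$. For $v\in V$ put $z_v=\one_{S_v\cup\{k(v)\}}-a\one\in\mathbb R^K$. Suppose that $\|z_v\|^2\le\beta$ for all $v\in V$ and $\langle z_u,z_v\rangle\le\lambda$ for all distinct $u,v\in V$, where $\beta,\lambda>0$. Then every linear scheme over $\mathbb C$ has
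\[
R\ge\frac{|V|}{F\gamma_0},\qquad \gamma_0=\frac{\lambda}{(1-a)^2}+\frac{\sqrt\beta}{1-a}.
\]
\end{lemma}

\begin{proof}
Assume $V\ne\emptyset$, and set all packets outside $V$ to zero. The encoder becomes a linear map $A$ on $\bigoplus_{v\in V}\mathbb C^D$. User $k$ cannot distinguish the zero library from a vector in $\ker A$ that vanishes on its cache. Therefore:
\begin{equation}\label{eq:decode}
\text{if $Ay=0$ and $y_v=0$ whenever $k\in S_v$, then $y_v=0$ whenever $k(v)=k$.}
\end{equation}
In particular, $A$ is injective on each summand.

Among the nonzero subspaces $T=\bigoplus_vT_v$ with $T_v\subseteq\mathbb C^D$, maximize $\gamma=\dim T/\dim A(T)$. Choose a maximizer of least dimension $n$. Comparing with the whole space gives $R\ge|V|/(F\gamma)$, so it suffices to prove $\gamma\le\gamma_0$. Restrict $A$ to a map from $T$ onto $A(T)$. Property (\ref{eq:decode}) still holds, and Lemma \ref{lem:scale} applies. In the Frobenius norm, the resulting projection satisfies
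\begin{equation}\label{eq:frob}
\sum_v\|\Pi_{vv}\|^2=n/\gamma^2,\qquad\sum_{u,v}\|\Pi_{uv}\|^2=\operatorname{rank}\Pi=n/\gamma .
\end{equation}

For a user $k$, let $P_k$ be the orthogonal projection onto the sum of those $T_v$ with $k\in S_v\cup\{k(v)\}$. Let $O_k$ be the sum of those $T_v$ with $k(v)=k$. If $o=y+y'$ with $o\in O_k$, $y\in\ker A$ and $y'\in\ker P_k$, then (\ref{eq:decode}) applied to $y=o-y'$ gives $o=0$. Hence
\[
\operatorname{Im}\Pi\cap\operatorname{Im}P_k=(\ker A+\ker P_k)^\perp
\]
has dimension at least $\dim O_k$. On this subspace, the Hermitian operator $\Pi(P_k-a\,\mathrm{Id})\Pi$ acts as multiplication by $1-a$. Since $\sum_k\dim O_k=n$, we obtain
\[
(1-a)^2n\le\sum_k\|\Pi(P_k-a\,\mathrm{Id})\Pi\|^2
\overset{(a)}=\sum_{u,v}\langle z_u,z_v\rangle\|\Pi_{uv}\|^2
\overset{(b)}\le\frac{\beta n}{\gamma^2}+\frac{\lambda n}{\gamma}.
\]
Here (a) holds because $P_k-a\,\mathrm{Id}$ acts on $T_v$ as multiplication by the $k$-th coordinate of $z_v$, and (b) follows from (\ref{eq:frob}). Thus $(1-a)^2\gamma^2\le\lambda\gamma+\beta$, which implies $\gamma\le\gamma_0$.
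\end{proof}

\begin{theorem}\label{thm:lin}
Let the placement be regular. Let $\rho^*$ be the largest $\rho\in[0,1]$ with $KI(\rho)\le\ln(KF)$. As $t\to\infty$,
\[
\Glin\le(1+o(1))\frac{\rho^*t}{1-p+\rho^*p}+O(\sqrt t).
\]
\end{theorem}

\begin{proof}
Write $\bar g=\rho^*t/(1-p+\rho^*p)$ and fix $0<\alpha<1/4$. By Chebyshev's inequality, a packet is typical with probability $1-o(1)$. In each case below we apply Lemma \ref{lem:spectral} to a set $V$ with $\E|V|=(1-o(1))KF(1-p)$. This gives $\Glin\le(1+o(1))\gamma_0$.

Suppose first that $\rho^*>1-2\alpha$. Let $V$ consist of the typical nodes, and take $a=0$ and $\lambda=\beta=t+t^{2/3}+1$. Then $\gamma_0=(1+o(1))t$, and $t\le\bar g/(1-2\alpha)$.

Otherwise put $\rho=(1+\alpha)\rho^*\le1-\alpha$. By convexity, $KI(\rho)\ge(1+\alpha)\ln(KF)$. Let $\xi_v$ be the cache vector of $v$ minus $p\one$. Let $V$ consist of the typical nodes $v$ such that $\langle\xi_u,\xi_v\rangle<\rho t(1-p)$ for every other typical node $u$. By Lemma \ref{lem:overlap}, for large $t$ the expected number of typical nodes excluded is at most $(KF)^2(KF)^{-1-\alpha/2}=o(KF)$.

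Take $a=p(1-\rho)$, and write $\kappa=1-a=1-p+\rho p\ge1/2$. The vector $z_v$ is obtained from $\xi_v+\rho p\one$, whose entries lie in $[-1,1]$, by adding $1$ to coordinate $k(v)$. For distinct $u,v\in V$ this gives
\[
\langle z_u,z_v\rangle\le\rho t(1-p)+2\rho pt^{2/3}+K\rho^2p^2+3=\rho t\kappa+2\rho pt^{2/3}+3 .
\]
Also $\|z_v\|^2\le|S_v|+1+Ka^2\le3t$ for large $t$. Hence $\gamma_0\le(1+o(1))\rho t/\kappa+O(\sqrt t)$, and $\rho t/\kappa\le(1+\alpha)\bar g$. Since $\alpha$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:lin}
Fix $0<\theta\le1$. Suppose that the placement is regular, $t\to\infty$ and $\Glin\ge(\theta-o(1))t$. Then:
\begin{enumerate}
\item[(i)] $\ln F=\Omega_\theta\big(t\ln(1/p)\big)$.
\item[(ii)] If $p\to0$, then $\ln F\ge(\theta-o(1))\,t\ln(1/p)$.
\item[(iii)] If $\theta=1$, then $\ln F\ge(1-o(1))\ln\binom K{\lfloor t\rfloor}$.
\end{enumerate}
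\end{corollary}

\begin{proof}
Since $\ln K=\ln t+\ln(1/p)=o(t\ln(1/p))$, it suffices to bound $\ln(KF)$. Put $\delta=\rho^*(1-p)$. Theorem \ref{thm:lin} gives $\delta\ge(\theta-o(1))(1-p)^2$. At correlation $\rho^*$, the conditional law $Q_1$ is Bernoulli$(p+\delta)$. Therefore
\[
\ln(KF)\ge KI(\rho^*)\ge t\,\mathrm{KL}(p+\delta\,\|\,p)\ge t\max\{2\delta^2,\ \delta\ln(1/p)-\ln2\}.
\]
This proves (i) and (ii).

If $\theta=1$, Theorem \ref{thm:lin} forces $\eta=1-\rho^*\to0$. Using $H(s)\le s\ln(e/s)$, we get
\[
H(p)-I(\rho^*)=pH(\eta(1-p))+(1-p)H(\eta p)=o\big(p\ln(1/p)\big).
\]
Hence $\ln F\ge(1-o(1))KH(p)$, and $KH(p)\ge\ln\binom K{\lfloor t\rfloor}$.
\end{proof}

\subsection{Requirements for Local Linear Delivery over Finite Fields}

A scalar linear scheme has \emph{locality} $\omega$ if each missing packet can be recovered from its owner's cache and at most $\omega$ broadcast symbols. Clique covers have locality $1$. Haviv and Langberg \cite{hl} studied such codes on random graphs.

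We use the following facts from \cite{jp}. The indicators of a uniform subset of fixed size are negatively associated. So is any union of independent negatively associated families. For such variables, increasing events that depend on disjoint sets of variables satisfy $\Pr(\bigcap_i\mathcal E_i)\le\prod_i\Pr(\mathcal E_i)$.

\begin{theorem}\label{thm:local}
Under any of the three standard placements, the gain of scalar linear schemes over $\mathbb F_q$ with locality $\omega\ge1$ is at most $16+80\,\omega\log(qKF)/\log(1/p)$.
\end{theorem}

\begin{proof}
Logarithms in this proof are binary. Let $g$ be half of the stated bound. Condition on the blocks $C_{k,d_k}$. This fixes the set of nodes, of size $n$, say. For $n\ge1$ we show that a scheme with $r=\lfloor n/g\rfloor$ transmissions exists with probability at most $1/2$. This gives $\E R\ge K(1-p)/(2g)$. We may assume $r\ge1$.

A scheme gives each node $v$ an encoding column $a_v\in\mathbb F_q^r$ and a decoding vector $u_v\in\mathbb F_q^r$ with at most $\omega$ nonzero entries. They satisfy $\langle u_{v'},a_v\rangle=\one[v=v']$ whenever $k(v')\notin S_v$. There are at most $(qKF)^{\omega n}$ choices of the decoding vectors. Fix one.

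For a set $J$ of users, let $U_J$ be the span of the decoding vectors of their nodes. For a node $v$ with owner $k$, let $\mathcal E_v(J)$ be the statement
\[
u_v\notin U_{J\setminus\{k\}}+\operatorname{span}\{u_{v'}:\ k(v')=k,\ v'\ne v\}.
\]
The existence of $a_v$ implies $\mathcal E_v([1:K]\setminus S_v)$.

Let $J$ contain each user independently with probability $\sigma=4/g\le1/2$, and put $\psi_v=\Pr(\mathcal E_v(J))$. The vectors $u_v$ of user $k$ for which $\mathcal E_v(J)$ holds are linearly independent modulo $U_{J\setminus\{k\}}$. Hence
\[
\sigma\sum_v\psi_v\le\E\sum_{k\in J}\big(\dim U_J-\dim U_{J\setminus\{k\}}\big)\le r ,
\]
where the last step uses submodularity of dimension. Thus $\sum_v\psi_v\le n/4$, and at least $n/2$ nodes have $\psi_v\le1/2$.

Put $m=\lfloor g\log(1/p)/8\rfloor\ge5\omega\log(qKF)$. Then $(1-\sigma)^m\ge4^{-\sigma m}\ge p$. Apart from the owner, the complement of $S_v$ can therefore be coupled to contain $m$ independent copies of $J$. So $\mathcal E_v([1:K]\setminus S_v)$ has probability at most $\psi_v^m$. These events are increasing in disjoint sets of cache indicators, so they all occur with probability at most $2^{-mn/2}$. A union bound over the decoding vectors gives $(qKF)^{\omega n}2^{-mn/2}\le1/2$.
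\end{proof}

\section{Achievable Schemes}\label{sec:ach}

In this section the placement is regular, $g\ge2$ is an integer, $0<\epsilon\le1$, and $w=\lceil g/\epsilon\rceil$.

\subsection{An Efficient Scheme with Few Multicast Groups}

The pull-down phase of \cite{src} treats a packet as if it were stored in a random subset of its caches. We use the same idea, but allow only a sparse random family of multicast groups, so that each group receives many packets.

\medskip
\noindent\textbf{Algorithm 1 (SparseDelivery).} The input includes an integer $b$ with $g-1\le b\le K-1$. Put $\Lambda=\min\{\binom b{g-1},w^2\}$.
\begin{enumerate}
\item Form a family $\mathcal A$ that contains each $g$-set of users independently with probability $\Lambda/\binom b{g-1}$. Create a bin $(k,A)$ for each $A\in\mathcal A$ and $k\in A$.
\item For each node $v=(k,f)$ with $|S_v|\ge b$, draw a uniform $b$-subset $S'\subseteq S_v$. Let $Z$ be the number of bins $(k,A)$ with $A\setminus\{k\}\subseteq S'$. Put $v$ into at most one of these bins, choosing each with probability $1/\max\{Z,\Lambda\}$.
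\item For each $A\in\mathcal A$, repeatedly remove one node from each nonempty bin $(k,A)$ and send their sum.
\item Send all remaining nodes uncoded.
\end{enumerate}

\begin{theorem}\label{thm:sparse}
If $F\pi(b,g-1)\ge16w^4$, then for all demands Algorithm 1 satisfies
\[
\E R\le\frac{K(1-p)}{g}\big(1+\epsilon+g\Pr(B<b)\big).
\]
\end{theorem}

\begin{proof}
Write $\pi=\pi(b,g-1)$. Each transmission in Step 3 is a clique, and $\E|\mathcal A|=K\Lambda/(g\pi)$.

Given $S'$, the count $Z$ is binomial with mean $\Lambda$. Its variance is zero if $\Lambda=\binom b{g-1}$, and is at most $\Lambda=w^2$ otherwise. A node with $|S_v|\ge b$ therefore misses all bins with probability $\E(1-Z/\Lambda)_+=\E|Z-\Lambda|/(2\Lambda)\le1/(2w)$. The expected rate of Step 4 is at most $K(1-p)\big(\Pr(B<b)+1/(2w)\big)$.

Now fix $\mathcal A$, and let $X_{k,A}$ be the size of bin $(k,A)$. Whenever $S'$ is drawn, it is uniform among the $b$-subsets of the users other than $k$. Hence $\E X_{k,A}\le\mu$, where $\mu=F(1-p)\pi/\Lambda\ge8w^2$. By Lemma \ref{lem:var},
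\[
\E\max_{k\in A}X_{k,A}\le\mu+\Big(\sum_{k\in A}\Var X_{k,A}\Big)^{1/2}\le\mu+\sqrt{2g\mu}\le(1+\epsilon/2)\mu .
\]
Multiplying by $\E|\mathcal A|/F$ bounds the expected rate of Step 3 by $(1+\epsilon/2)K(1-p)/g$.
\end{proof}

\textbf{Remark:} Under the hypothesis, $\E|\mathcal A|\le KF$. The family can be sampled by drawing its size first, so the expected running time is polynomial in $K$ and $F$. For fixed $g,\epsilon$ and large $t$, the choice $b=\lfloor t/2\rfloor$ gives $F=O(p^{-(g-1)})$.

\subsection{Using Many Users to Reduce the File Size}

Theorem \ref{thm:cc} leaves room to save a further factor of about $t$. We obtain it by removing cliques in small batches, as in R\"odl's nibble \cite{rodl}. The users are regrouped after each batch, so that no block is examined twice. The scheme searches for cliques, and we do not claim that it runs in polynomial time.

\medskip
\noindent\textbf{Algorithm 2 (RoundDelivery, for distinct demands).} Choose a prime $L\in[w^3,2w^3]$. Put $s=\lfloor K/(gL)\rfloor$ and $h=\lfloor sF(1-p)/L\rfloor$.
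\begin{enumerate}
\item Form $gL$ disjoint cells of $s$ users, indexed by $[1:g]\times\mathbb Z_L$. Serve the other users uncoded.
\item In each cell, declare exactly $Lh$ pairs $(k,f)$ active, including as many nodes as possible. Send the inactive nodes uncoded.
\item For each round $\tau=1,\dots,L-w^2$ and each $y\in\mathbb Z_L$, consider the \emph{line} of cells $(i,y+\tau i)$, $i\in[1:g]$. Find as many disjoint good tuples of active pairs on this line as possible, up to $h$. Send the sum of the nodes in each tuple and deactivate its entries. Deactivate further pairs, sending them uncoded, until each cell of the line has lost exactly $h$ pairs.
\item Send the remaining active pairs uncoded.
\end{enumerate}

\begin{theorem}\label{thm:rounds}
If $\min\{t,KFp^g\}\ge100w^{11}$, then $\Gcc\ge g/(1+9\epsilon)$.
\end{theorem}

\begin{proof}
First let the demands be distinct, and assume only that $\min\{t,KFp^g\}\ge100w^9$. Put $\Theta=KF(1-p)/g$, so that $L^2h\le\Theta$. We show that Algorithm 2 uses at most $(1+6\epsilon)\Theta$ transmissions in expectation. Since $K\ge200w^9$, rounding loses at most a factor $2$ in each of $s$ and $h$. Thus
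\[
h\ge\frac{KF}{8gL^2}\ge\frac{KF}{32w^7}\ge2w^2 .
\]

Step 1 serves fewer than $gL\le2w^4$ users, at expected cost at most $\epsilon\Theta$.

The number of nodes in a cell has mean $sF(1-p)\le Lh+L$. By (P1) and (P3), its variance is at most $sFp(1-p)\le2Lh$. So Step 2 has expected cost at most $gL(L+\sqrt{2Lh})\le2\epsilon L^2h$.

A round of Step 3 examines only blocks $C_{j,d_k}$ with $j$ and $k$ in different cells of one line. As $L>g$ is prime, two cells share a line in at most one round. Step 2 examines only the blocks $C_{k,d_k}$. The blocks of each round are therefore independent of everything examined earlier. At the start of a round, all cells have the same number $m$ of active pairs, and
\[
m\ge w^2h\ge\frac{KF}{32w^5}\ge3g\max\{p^{-g},F/p\},\qquad m\ge2gh .
\]
By Lemma \ref{lem:round}, one line in one round has expected cost at most
\[
h+g\big(\sqrt{2h}+gh^2/m\big)\le(1+2\epsilon)h .
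\]
So Step 3 costs at most $(1+2\epsilon)L^2h$ in expectation. Step 4 costs at most $gLw^2h\le\epsilon L^2h$. The total is at most $(1+6\epsilon)\Theta$.

For general demands, first broadcast every file requested by at least $w$ users. This costs at most $KF/w\le2\epsilon\Theta$. Split the other users into fewer than $w$ classes, each with distinct demands. Serve the classes of size less than $K/w^2$ uncoded, at expected cost at most $\epsilon\Theta$. Each remaining class satisfies the weaker hypothesis used above, and we apply Algorithm 2 to it. The total expected cost is at most $(1+9\epsilon)\Theta$.
\end{proof}

\subsection{Achieving the Lower Bound}

\begin{theorem}\label{thm:main}
Let the placement be regular, and define $g^*$ by (\ref{eq:gstar}).
\begin{enumerate}
\item[(a)] If $g^*\to\infty$, then $\Gcc=(1+o(1))\,g^*$.
\item[(b)] Fix $g\ge2$ and let $t\to\infty$. If $KFp^g\to\infty$, then $\Gcc\ge g-o(1)$. If $KFp^g\to0$, then $\Gcc\le g-1+o(1)$.
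\end{enumerate}
\end{theorem}

\begin{proof}
The first half of (b) follows from Theorem \ref{thm:rounds}. For the second half, apply Theorem \ref{thm:cc} with $g-1$ in place of $g$ and $b=K-1$, noting that $tFp^{g-1}=KFp^g$.

For (a), note that $t\ge g^*\to\infty$, and fix $0<\alpha<1/4$. Each factor in the product (\ref{eq:gstar}) is at least $1/p\ge2$. If $|b-t|\le2t^{2/3}$ and $g\le(1-\alpha)t$, then $(b+1-j)/(t-j)=1+o(1)$ uniformly for $j<g$. Hence
\begin{equation}\label{eq:compare}
tF\pi(b,g-1)=tF\prod_{j=1}^{g-1}\frac{b+1-j}{K-j}=e^{o(g)}\frac{KF}{\Psi(g)} .
\end{equation}
The Chernoff bound gives $\Pr(|B-t|>t^{2/3})=o(1/t)$.

\emph{Achievability.} Take $g=\lfloor(1-\alpha)g^*\rfloor$ and $\epsilon=\alpha$. Then
\[
KFp^g\ge KF/\Psi(g)\ge2^{g^*-g}\ge2^{\alpha g^*},
\]
which eventually exceeds every fixed power of $w$. If $t\ge100w^{11}$, Theorem \ref{thm:rounds} applies. Otherwise take $b=\lfloor t-t^{2/3}\rfloor$. By (\ref{eq:compare}),
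\[
F\pi(b,g-1)\ge\frac{e^{o(g)}2^{\alpha g^*}}{100w^{11}}\ge16w^4
\]
for large $g^*$. So Theorem \ref{thm:sparse} applies, with $g\Pr(B<b)=o(1)$. In both cases, $\Gcc\ge g/(1+9\alpha)$ eventually.

\emph{Converse.} If $g^*\ge(1-3\alpha)t$, then $\Gcc\le t+1\le g^*/(1-3\alpha)+1$. Otherwise take $g=\lceil(1+\alpha)g^*\rceil$ and $b=\lceil t+t^{2/3}\rceil$. For large $t$ we have $g+1\le(1-\alpha)t$ and $b\le K-1$. Since $\Psi(g^*+1)>KF$, equation (\ref{eq:compare}) gives
\[
tF\pi(b,g)=e^{o(g)}\frac{KF}{\Psi(g+1)}\le e^{o(g)}2^{-(g-g^*)}\to0 .
\]
Theorem \ref{thm:cc} now yields $\Gcc\le(1+o(1))g$. Since $\alpha$ is arbitrary, (a) follows.
\end{proof}

\textbf{Remark:} If $g^*\to\infty$ and $g^*=o(t)$, then $\ln\Psi(g)\sim g\ln(1/p)$ for $g\le g^*+1$. The theorem then reads
\[
\Gcc=(1+o(1))\frac{\log(KF)}{\log(N/M)} .
\]
For fixed $p$ and $g\sim\theta t$ with $0<\theta\le1$, Stirling's formula gives $\ln\Psi(g)\sim K\big(H(\theta p)-pH(\theta)\big)$. This exceeds $g\ln(1/p)$ by a constant factor. So $(N/M)^g$ packets are not enough once the gain is comparable to $t$.

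\textbf{Note:} We have $\Psi(g)\le\min\{(e/p)^g,\binom K{\lfloor t\rfloor}\}$. Theorem \ref{thm:main} therefore shows that clique covers attain all three bounds of Corollary \ref{cor:lin}. They attain (i) up to the constant, and (ii) and (iii) to first order.

\section{Conclusion}\label{sec:end}

We have determined the asymptotic gain of clique cover delivery under independent random placement as a function of the file size. The threshold for gain $g$ is governed by $K^{-1}\binom Kg/\binom tg$. For order optimal rates, the exponential file size persists under all vector linear delivery schemes in characteristic zero. In this setting, interference alignment cannot change the leading exponent when the caches are small or the rate is nearly optimal.

The natural stronger statement is that every delivery scheme has gain $O(g^*)$ when $g^*\to\infty$. We have not proved it. Theorem \ref{thm:lin} can be far from $g^*$ when $g^*$ is much smaller than $t$. For $p=1/2$, for example, it gives only $O(\sqrt{K\log(KF)})$. Theorem \ref{thm:local} has the right order in that range, but it assumes bounded locality. Unrestricted linear schemes over finite fields and nonlinear schemes remain open.

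\end{document}
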